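# Exact scaling of correlations generated by short- and long-range dissipation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how correlations open and close in a lattice of two-level atoms with spatially correlated losses, without a spin-wave or other approximation. For loss profiles decaying as $r^{-\alpha}$, with any $\alpha$ above the dimension, connected correlations are bounded at all times by $r^{-\alpha}$ times a decaying exponential, and we obtain the amplitude of this tail. This proves the front $t\propto r^\alpha$ found earlier within spin-wave theory. At late times the exact dynamics departs from that theory. The most subradiant mode, which decays at a rate $\gamma$, keeps a strictly positive weight for every homogeneous product state other than the vacuum. In a chain the remaining excitations fermionize, and $C^{zz}(r,t)\simeq-\bar n(t)^2e^{-r^2/2Dt}$ with density $\bar n(t)\propto t^{-1/2}e^{-\gamma t}$. The correlation length thus keeps growing, and longitudinal correlations decay exponentially more slowly than spin-wave theory predicts.

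## I. Introduction

How fast correlations build up, and how far they reach, is a basic question about a many-body system. For Hamiltonian dynamics the answer is organized by light cones, which are linear for short-range interactions and can bend for power-law ones [3]. Correlations can also be produced by the environment alone. Atoms that radiate into common modes lose their excitations in a correlated way, and cavity QED offers a route to programming the spatial profile of these losses [2].

Seetharam, Lerose, Fazio and Marino [1] studied this setting by extending nonequilibrium spin-wave theory to Lindblad equations. For a loss profile $r^{-\alpha}$ they found a correlation front that opens as $t\propto r^\alpha$ and later collapses. They also observed numerically that the $r^{-\alpha}$ tail seems to persist at all times. These results rest on a Gaussian truncation, whose error is not controlled for two-level atoms at fixed $\alpha>1$. Later methods for long-range open spin systems, based on stochastic spin waves or on cluster and cumulant expansions [4], are also approximate.

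Rigorous results for long-range Lindbladians concern light cones [5] and the clustering of stationary states [6,7]. The clustering bounds apply to general generators, but they balance a light-cone growth rate $v$ against a mixing rate $\lambda$. This reduces the spatial exponent, for example to $\lambda(\alpha-2d)/(\lambda+v)$ in Ref. [7]. Such arguments do not give the exponent $\alpha$ uniformly in time.

The late stage of correlated decay has mostly been studied in the presence of a dark mode. Few-excitation subradiant states are fermionic [8], and many-body simulations show fermionic anticorrelations [9]. Pocklington and Clerk [10] found numerically a growing exchange hole, and calculated its diffusive form for free fermions by dropping the Jordan–Wigner strings. Kinetic theories for weak dissipation [11] indicate that the nonlinearity depletes even the dark mode, as $1/\log t$ [12]. To our knowledge, no late-time law has been proved for the purely dissipative model of Ref. [1], in which every mode has a nonzero decay rate.

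Here we derive exact results for both stages of that model. We prove that the tail exponent is $\alpha$ uniformly in time, for all $\alpha>d$, and give its amplitude (Theorem 1). We prove that the slowest mode is never fully depleted by the nonlinearity, which fixes the late-time density and transverse correlations (Theorem 2). For a chain we obtain the limiting form of the longitudinal correlator studied in Ref. [1] (Theorem 3). It decays at a different rate from the spin-wave prediction.

Section II develops the method for a general loss matrix, and Sec. III introduces the model. Section IV contains the three theorems and their consequences for the front. Section V lists open problems, and three technical steps are given in the appendices.

## II. Exact theory of correlated losses

### A. Loss channels and their hierarchy

Consider spins $1/2$ on $\mathbb Z^d$, and write $b_x=S^-_x$ and $n_x=b_x^\dagger b_x$. Observables evolve as $A(t)=e^{t\mathcal L}A$, with

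$$
\mathcal LA=\tfrac12\sum_{x,y}\Gamma_{xy}\big(b_x^\dagger[A,b_y]+[b_x^\dagger,A]b_y\big).\tag{1}
$$

The matrix $\Gamma_{xy}=\Gamma(x-y)$ is real and symmetric, with Fourier transform $\hat\Gamma(k)$. We assume

$$
|\Gamma(x)|\le cF(x),\quad F(x)=(1+|x|)^{-\alpha},\quad \alpha>d,\qquad \gamma:=\min_k\hat\Gamma(k)>0.\tag{2}
$$

The initial state $\langle\cdot\rangle_0$ is a product state, pure or mixed. We set $\langle A\rangle_t=\langle A(t)\rangle_0$ and $\mathrm{Cov}_t(A,B)=\langle AB\rangle_t-\langle A\rangle_t\langle B\rangle_t$.

Throughout, $\gamma'$ is an arbitrary number in $(0,\gamma)$. The positive constants $c,v,K$ may change from line to line and may depend on $\Gamma$, $\alpha$ and $\gamma'$. Only $K$ may depend on the degrees of the monomials defined below. The estimates of this section are proved in a finite box, uniformly in its size.

A *monomial* is $P=b_X^\dagger b_Y$, where $b_Y=\prod_{y\in Y}b_y$. Its degree is $|P|=|X|+|Y|$. The normal-ordered product $b_X^\dagger b_Y\circ b_{X'}^\dagger b_{Y'}=b_X^\dagger b_{X'}^\dagger b_Yb_{Y'}$ is commutative and associative. From $[b_y^\dagger,b_y]=2n_y-1$ one finds $\mathcal L=-\frac12\mathcal H+\mathcal R$, with

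$$
\begin{aligned}
\mathcal HP&=\sum_{y\in X}\sum_x\Gamma_{xy}\,b_x^\dagger b_{X\setminus y}^\dagger b_Y+\sum_{y\in Y}\sum_x\Gamma_{xy}\,b_X^\dagger b_{Y\setminus y}b_x,\\
\mathcal RP&=\sum_{y\in X}\sum_x\Gamma_{xy}\,(b_x^\dagger b_y)\circ P+\sum_{y\in Y}\sum_x\Gamma_{xy}\,(b_y^\dagger b_x)\circ P .
\end{aligned}\tag{3}
$$

Thus $\mathcal H$ moves the factors of $P$ like hard-core particles, while $\mathcal R$ adds one creation and one annihilation operator. We write $U_t=e^{-t\mathcal H/2}$.

Now regard $b_x^\dagger$ and $b_x$ as commuting variables whose squares vanish. Then $\mathcal L$ is the differential operator

$$
\sum_{x,y}\Gamma_{xy}\Big[b_x^\dagger\big(b_y^\dagger b_y-\tfrac12\big)\partial_{b_y^\dagger}+\tfrac12b_x^\dagger b_y^\dagger\,\partial^2_{b_y^\dagger}\Big]+(b\leftrightarrow b^\dagger).
$$

Indeed, this operator reproduces Eq. (3) on monomials. It also preserves the ideal generated by the squares, because the terms $b_x^\dagger b_y^\dagger$ cancel when it acts on $(b_y^\dagger)^2$.

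Let $m_t$ denote cumulants with respect to $\circ$. They are ordinary connected correlators when their arguments have disjoint supports. Since the operator above is of second order,

$$
\begin{aligned}
\partial_tm_t(P,Q)&=m_t(\mathcal LP,Q)+m_t(P,\mathcal LQ)+\langle\mathcal S(P,Q)\rangle_t,\\
\partial_tm_t(P,Q,W)&=m_t(\mathcal LP,Q,W)+m_t(\mathcal S(P,Q),W)+\text{cyclic}.
\end{aligned}\tag{4}
$$

Here $\mathcal S(P,Q)=\sum_{x,y}\Gamma_{xy}b_x^\dagger\circ b_y^\dagger\circ\partial_{b_y^\dagger}P\circ\partial_{b_y^\dagger}Q+(b\leftrightarrow b^\dagger)$. This contact term has degree $|P|+|Q|$ and vanishes unless $P$ and $Q$ overlap.

We also need a formula for ordinary covariances. Let $E_z$ average an operator over the initial state of site $z$, and let $\delta_z=1-E_z$. Any operator $o$ on site $z$ obeys $[o,A]=[o,\delta_zA]$. Order the sites and put $E_{<z}=\prod_{y<z}E_y$. Then $A-\langle A\rangle_0=\sum_zE_{<z}\delta_zA$, and terms with different $z$ are uncorrelated in the initial state. Lindblad's dissipation function [13] is

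$$
\mathcal C(A,B):=\mathcal L(AB)-(\mathcal LA)B-A\,\mathcal LB=\sum_{x,y}\Gamma_{xy}[b_x^\dagger,A][B,b_y].
$$

Differentiating $\langle A(t-s)B(t-s)\rangle_s$ in $s$ gives, with $A_z=E_{<z}\delta_zA(t)$,

$$
\mathrm{Cov}_t(A,B)=\sum_z\langle A_zB_z\rangle_0+\int_0^t\!ds\,\big\langle\mathcal C\big(A(t-s),B(t-s)\big)\big\rangle_s .\tag{5}
$$

### B. Weighted estimates

For $\ell\ge1$ let $w(x)=(1+|x|/\ell)^{-\alpha}$, so that $F\le w\le\ell^\alpha F$. Let $w(P,Q)$ be the sum of $w(x-y)$ over the positions $x$ and $y$ of the factors of $P$ and $Q$. A single site may take the place of a monomial. Define the tree weight

$$
\mathcal T_w(P,Q,W)=w(P,Q)w(P,W)+w(P,Q)w(Q,W)+w(P,W)w(Q,W),
$$

and write $\mathcal T=\mathcal T_F$. If $y$ is at least as close to $x$ as to $x'$, then $w(y-x')\le2^\alpha w(x-x')$. Hence, with $c$ independent of $\ell$,

$$
\begin{aligned}
\sum_yw(P,y)w(Q,y)&\le c\|w\|_1\,w(P,Q),\\
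\sum_yw(P,y)w(Q,y)w(W,y)&\le c\|w\|_1\,\mathcal T_w(P,Q,W).
\end{aligned}\tag{6}
$$

**Lemma 1.** Fix $0<\eta<\min(1,\alpha-d)$. Let $\Omega$ be $w(P,Q)$ or $\mathcal T_w(P,Q,W)$, and let $\Omega'$ be its value after one factor has moved from $x$ to $x'$. Then

$$
\sum_{x'}F(x-x')\,|\Omega'/\Omega-1|\le K\ell^{-\eta}.
$$

Moreover, if $a$ is a positive combination of translates of $w$, viewed as a diagonal matrix, then $\frac12(a\Gamma+\Gamma a)\ge(\gamma-c\ell^{-\eta})a$. The same holds for translates of $1/w$.

*Proof.* Moves with $|x-x'|\le\ell$ have $|\Omega'/\Omega-1|\le c|x-x'|/\ell$ and contribute $O(\ell^{-\eta})$. For longer moves $F(x-x')\le2^\alpha\ell^{-\alpha}w(x-x')$. By Eq. (6) they contribute $O(\ell^{-\alpha}\|w\|_1)=O(\ell^{d-\alpha})$.

By linearity, it suffices to prove the second claim for $a=w$. The matrix $\frac12w^{-1/2}(w\Gamma+\Gamma w)w^{-1/2}-\Gamma$ has entries $\Gamma_{xy}(\sqrt{w_x}-\sqrt{w_y})^2/(2\sqrt{w_xw_y})$. The Schur test with the vector $\sqrt w$ bounds its norm by $\frac12\sup_x\sum_y|\Gamma_{xy}||w_y/w_x-1|\le c\ell^{-\eta}$. The same matrix appears for $1/w$. ∎

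**Lemma 2.** The coefficients of $U_tP$ satisfy, for some $L$ depending on $|P|$,

$$
\sum_{P'}|U_t(P,P')|\le K(1+t)^Le^{-\gamma|P|t/2}.\tag{7}
$$

Let $\Omega$ be $F(P,z)$, $F(P,Q)$ or $\mathcal T(P,Q,W)$, and let $p$ be the total degree. Then $U_t$, acting on every monomial argument, has norm at most $Ke^{-\gamma'pt/2}$ in the norm $\sup|\cdot|/\Omega$.

*Proof.* We use a weighted estimate of Combes–Thomas type [14]. Label the $p$ factors of $P$, initially at $x_1,\dots,x_p$. Then $\mathcal H$ is the compression of $\sum_j\Gamma^{(j)}$ to configurations allowed by the hard core. Let $\psi_t$ be the evolved configuration, and let $G(\mathbf x')=\prod_jw(x_j'-x_j)^{-1}$. Since $G$ commutes with the hard-core projector, Lemma 1 gives

$$
\partial_t\langle\psi_t,G\psi_t\rangle\le-p(\gamma-c\ell^{-\eta})\langle\psi_t,G\psi_t\rangle .
$$

By Cauchy–Schwarz, $\|\psi_t\|_1\le\|w\|_1^{p/2}e^{-p(\gamma-c\ell^{-\eta})t/2}$. The choice $\ell=(1+t)^{1/\eta}$ proves Eq. (7).

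For the second claim, build $\Omega$ from $w$, which gives an equivalent norm. By Lemma 1, $\Omega^{-1}\mathcal H\Omega-\mathcal H$ has norm $O(\ell^{-\eta})$ on $\ell^\infty$. By Eq. (7), $\|U_t\|_{\ell^\infty}\le K_0e^{-\gamma''pt/2}$ for a fixed $\gamma''\in(\gamma',\gamma)$. The Dyson series shows that the perturbation changes the rate by $O(K_0\ell^{-\eta})$. Take $\ell$ large. ∎

From now on $\ell$ is fixed so that $\gamma-c\ell^{-\eta}\ge\gamma'$. For $a$ as in Lemma 1, or $a=0$, define

$$
V_a=\prod_x(1+a_xn_x),\qquad\sigma_x=(1+a_x)^{1/2},\qquad\|A\|_a=\|AV_a^{-1/2}\|,\qquad a(t)=e^{-\gamma't}a .
$$

**Lemma 3.** We have $e^{t\mathcal L}V_a\le V_{a(t)}$ and $\|A(t)\|_{a(t)}\le\|A\|_a$. Furthermore,

$$
|\langle P\rangle_t|\le Ke^{-\gamma'|P|t/2}.\tag{8}
$$

*Proof.* Using $V_a^{1/2}b_xV_a^{-1/2}=b_x/\sigma_x$ and Lemma 1,

$$
V_a^{-1/2}(\mathcal LV_a)V_a^{-1/2}=-\sum_{x,y}\Gamma_{xy}\frac{a_x+a_y}{2}\frac{b_x^\dagger b_y}{\sigma_x\sigma_y}\le-\gamma'\sum_x\frac{a_xn_x}{\sigma_x^2}.
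$$

This says that $\mathcal LV_{a(s)}\le\partial_sV_{a(s)}$. Hence $e^{(t-s)\mathcal L}V_{a(s)}$ increases with $s$, which is the first claim. The second follows from the Kadison–Schwarz inequality $A(t)^\dagger A(t)\le(A^\dagger A)(t)$.

Finally, take $a_y=\lambda\sum_{x\in X}w(y-x)$ with $\lambda=e^{\gamma't}$. Then $b_X^\dagger b_X\le\lambda^{-|X|}V_a$ and $\|V_{a(t)}\|\le e^{|X|\|w\|_1}$. Equation (8) follows from $|\langle P\rangle_t|^2\le\langle b_X^\dagger b_X\rangle_t\langle b_Y^\dagger b_Y\rangle_t$. ∎

The next lemma adapts the oscillation-norm method [15] to these weighted norms. Its key feature is that the growth rate $v$ depends neither on the degree nor on the size of the weight.

**Lemma 4.** Let $M_{xy}=10(|\Gamma_{xy}|+\|\Gamma\|_1\delta_{xy})$, where $\|\Gamma\|_1=\sum_x|\Gamma(x)|$. For every operator $A$,

$$
\|\delta_zA(t)\|\le2\sum_y(e^{tM})_{zy}\|\delta_yA\|\le ce^{vt}\sum_yF(z-y)\|\delta_yA\|.\tag{9}
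$$

For $P=b_X^\dagger b_Y$, $\lambda\ge1$ and $a=\lambda w(P,\cdot)$,

$$
\|\delta_zP(t)\|_{a(t)}\le4e^{vt}\lambda^{1-|Y|/2}w(P,z).\tag{10}
$$

*Proof.* Let $\mathcal L^{(z)}$ be the generator with row and column $z$ of $\Gamma$ deleted. It is a Lindbladian and commutes with $\delta_z$. With $\mathcal L_z=\mathcal L-\mathcal L^{(z)}$,

$$
\delta_zA(t)=e^{t\mathcal L^{(z)}}\delta_zA+\int_0^t\!ds\,e^{(t-s)\mathcal L^{(z)}}\delta_z\mathcal L_zA(s).
$$

In the norm $\|\cdot\|_a$, left multiplication by $b_y$ or $b_y^\dagger$ and right multiplication by $b_y$ are contractions. Right multiplication by $b_y^\dagger$ has norm at most $\sigma_y$. So does $E_y$, by Kadison–Schwarz.

Put $I_y(t)=\sigma_y(t)\|\delta_yA(t)\|_{a(t)}$. Equation (1) then gives

$$
\|\mathcal L_zA(t)\|_{a(t)}\le2\sum_y|\Gamma_{zy}|(I_z+I_y).
$$

Suppose that $a_z<1$. Lemma 3, applied to the other sites, shows that $e^{(t-s)\mathcal L^{(z)}}$ has norm at most $\sqrt2$ from $\|\cdot\|_{a(s)}$ to $\|\cdot\|_{a(t)}$. Therefore

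$$
I_z(t)\le2I_z(0)+10\int_0^t\!ds\sum_y|\Gamma_{zy}|\,[I_z(s)+I_y(s)].
$$

For $a=0$, iteration and Eq. (6) give Eq. (9).

Now take $A=P$ and $a=\lambda w(P,\cdot)$, so that $\|P\|_a\le\lambda^{-|Y|/2}$. Sites with $a_z<1$ lie outside $P$ and have $I_z(0)=0$. At sites with $a_z\ge1$ we use Lemma 3 directly: $I_z(t)\le2\sigma_z^2\|P\|_a\le4a_z\lambda^{-|Y|/2}$. Since $\sum_y|\Gamma_{zy}|a_y\le ca_z$, the function $g(t)=\lambda^{|Y|/2}\max_zI_z(t)/a_z$ obeys $g(t)\le4+c\int_0^tg$. Gronwall's inequality gives Eq. (10). ∎

Equation (9) also yields the thermodynamic limit, as in Ref. [16]. Enlarging the box $\Lambda$ changes a local $A(t)$ by at most $c\int_0^tds\sum_{x\in\Lambda,y\notin\Lambda}\|\delta_xA(s)\||\Gamma_{xy}|$, which tends to zero as $\Lambda\to\mathbb Z^d$. The limit is a strongly continuous semigroup, and our bounds pass to it. Finally, Eqs. (5), (6) and (9) give

$$
|\mathrm{Cov}_t(A,B)|\le ce^{vt}\sum_{x,y}\|\delta_xA\|\,F(x-y)\,\|\delta_yB\|.\tag{11}
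$$

### C. Bounds uniform in time

We now remove the growing factors $e^{vt}$. Monomials of high degree decay fast enough to overcome them, and the hierarchy transfers this decay to low degree in finitely many steps.

**Proposition 5.** Let $p$ be the total degree of the monomials involved. Let $\mathcal T'$ be the tree weight built with any exponent $\alpha'\in(d,\alpha)$. For all $t\ge0$,

$$
\|\delta_zP(t)\|\le Ke^{-\gamma'pt/2}F(P,z),\tag{12}
$$

$$
|m_t(P,Q)|\le Ke^{-\gamma'pt/2}F(P,Q),\tag{13}
$$

$$
|m_t(P,Q,W)|\le Ke^{-\gamma'pt/2}\,\mathcal T'(P,Q,W).\tag{14}
$$

*Proof.* Call the *type* of a list of monomials the numbers of creation and annihilation operators in each. For each of the three claims, let $\Omega$ be the spatial weight on the right. Let $M_\tau(t)$ be the supremum of the left side divided by $\Omega$, over monomials of type $\tau$. Lemma 2 applies to $\mathcal T'$ too, since Eq. (2) also holds with $\alpha'$.

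The initial values $M_\tau(0)$ are finite for a product state. The contact terms in Eq. (4) are at most $Ke^{-\gamma'pt/2}\Omega$. For two monomials this follows from Eq. (8). For three it follows from Eq. (13), which we prove first. By Eq. (6), $\mathcal R$ is bounded between the weighted spaces. Duhamel's formula and Lemma 2 therefore give

$$
M_\tau(t)\le K(1+t)e^{-\gamma'pt/2}+K\sum_{\tau'}\int_0^t\!ds\,e^{-\gamma'p(t-s)/2}M_{\tau'}(s),
$$

where $\tau'$ runs over the types reached by one application of $\mathcal R$.

Suppose that the types reached by $n$ applications obey

$$
M_{\tau'}(t)\le Ke^{(v-cn)t},\tag{15}
$$

with $c$ and $v$ independent of $n$. Choose $n$ such that $cn-v\ge\gamma p/2$, and iterate $n$ times. This gives $M_\tau(t)\le K(1+t)^ne^{-\gamma'pt/2}$, which proves the claim because $\gamma'<\gamma$ is arbitrary. It remains to verify Eq. (15) in each case.

*First claim.* Use Eq. (10) with $\lambda=e^{\gamma't}$, for which $\|V_{a(t)}\|\le K$. Each application of $\mathcal R$ increases $|Y|$ by one, so Eq. (15) follows.

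*Second claim.* If $P$ and $Q$ overlap, then $F(P,Q)\ge1$ and Eq. (8) suffices. Otherwise use Eq. (5) and Cauchy–Schwarz in the state at time $s$. With $u=t-s$ and $a=e^{\gamma't}w(Q,\cdot)$, Lemma 3 gives $\langle V_{a(u)}\rangle_s\le K$. Hence

$$
\big\langle[Q(u),b_y]^\dagger[Q(u),b_y]\big\rangle_s^{1/2}\le K\|\delta_yQ(u)\|_{a(u)} .
$$

The same bound holds for $\langle Q_y^\dagger Q_y\rangle_0^{1/2}$ with $u=t$, by Kadison–Schwarz. Treat $P^\dagger$ in the same way, and use Eqs. (10) and (6). The result is

$$
|m_t(P,Q)|\le Ke^{vt}e^{-\gamma'(|X_P|+|Y_Q|)t/2}F(P,Q).
$$

Each application of $\mathcal R$ increases $|X_P|+|Y_Q|$ by one.

*Third claim.* If two monomials overlap, say $P$ and $Q$, apply Eqs. (8) and (13) to

$$
m_t(P,Q,W)=m_t(P\circ Q,W)-\langle P\rangle_tm_t(Q,W)-\langle Q\rangle_tm_t(P,W).
$$

For disjoint supports, Appendix A proves $|m_t(P,Q,W)|\le Ke^{vt}\mathcal T(P,Q,W)$. Equation (8) gives $|m_t(P,Q,W)|\le Ke^{-\gamma'pt/2}$. The geometric mean of these two bounds, with weights $\alpha'/\alpha$ and $1-\alpha'/\alpha$, gives Eq. (15). ∎

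## III. Model

The master equation of Ref. [1] corresponds to Eq. (1) with

$$
\Gamma(r)=\frac{2\kappa f(r)}{\sum_xf(x)},\qquad f(r)=(1+|r|)^{-\alpha}\quad\text{or}\quad f(r)=e^{-|r|/\chi}.\tag{16}
$$

We allow any dimension, and take $\alpha>d$. The exponential profile satisfies the bound in Eq. (2) with every exponent.

For both profiles $\hat\Gamma$ has a unique minimum, at $\pi=(\pi,\dots,\pi)$, and

$$
\hat\Gamma(\pi+q)=\gamma+D|q|^2+o(|q|^2),\qquad D>0,\qquad0<\gamma<\hat\Gamma(0)=2\kappa .\tag{17}
$$

To see this, note that $(1+|r|)^{-\alpha}$ is a positive mixture of exponentials $e^{-s|r|}$, and each of these is a positive mixture of Gaussians $e^{-\vartheta|r|^2}$. Hence $\hat\Gamma(k)$ is a positive mixture of products $\prod_j\Theta_\vartheta(k_j)$, where $\Theta_\vartheta(k)=\sum_ne^{-\vartheta n^2+ikn}$. By Jacobi's triple product, $\Theta_\vartheta$ is positive and has a positive derivative with respect to $\cos k$. Poisson summation bounds its derivatives near $k=\pi$ uniformly in $\vartheta$. Equation (17) follows.

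In one dimension the two profiles give, respectively,

$$
\gamma=2\kappa\,\frac{2(1-2^{1-\alpha})\zeta(\alpha)-1}{2\zeta(\alpha)-1},\qquad\gamma=2\kappa\tanh^2\frac1{2\chi}.
$$

We work on the infinite lattice, with all spins initially in the same state. Let $\bar n(t)=\langle n_0\rangle_t$, $\xi(t)=\langle b_0\rangle_t$ and $C^{ij}(r,t)=\mathrm{Cov}_t(S_0^i,S_r^j)$. A spin coherent state with polar angle $\theta_0$ has $\bar n(0)=\cos^2(\theta_0/2)$ and $|\xi(0)|^2=\bar n(0)[1-\bar n(0)]$. We write $(-1)^r=e^{i\pi\cdot r}$.

## IV. Correlation dynamics for short- and long-range losses

Equation (3) suggests two stages. At first the density is of order one, and $\mathcal R$ cannot be treated as a perturbation. Later its effect dies out, because it involves additional excitations and each of them decays at least at the rate $\gamma$. What remains is hard-core diffusion near the slowest mode $k=\pi$. We begin with the tail, which is present in both stages.

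**Theorem 1.** Assume Eq. (2), and put $p_x=p_y=1$ and $p_z=2$. For all $r\ne0$ and $t\ge0$,

$$
|C^{ij}(r,t)|\le K\min(t,1)\,e^{-(p_i+p_j)\gamma't/2}\,(1+|r|)^{-\alpha}.\tag{18}
$$

For the long-range profile, uniformly in $t\geq 0$,

$$
\lim_{|r|\to\infty}\frac{C^{ij}(r,t)}{\Gamma(r)}=\mathcal A^{ij}(t):=\mathrm{Re}\int_0^t\!ds\,\big(\mu_i^*\nu_j+\mu_j^*\nu_i\big).\tag{19}
$$

Here $\mu_i=\sum_x\mathrm{Cov}_s(S_0^i(t-s),b_x)$ is a fluctuation and $\nu_i=\sum_x\langle[S_0^i(t-s),b_x]\rangle_s$ is a response. For this profile, as $t\to0$ and uniformly in $r\ne0$,

$$
C^{zz}(r,t)=\Gamma(r)\big[2\bar n(0)|\xi(0)|^2\,t+O(t^2)\big].\tag{20}
$$

*Proof.* Equations (4), (8) and (13) bound the first two time derivatives of $C^{ij}$ by $KF(r)$. Together with Eq. (13) and $C^{ij}(r,0)=0$, this gives Eq. (18). Equation (3) gives $m_0(\mathcal Ln_0,n_r)=\Gamma(r)\bar n(0)|\xi(0)|^2$, and Eq. (20) follows.

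For Eq. (19) we isolate a single long bond, following the "one big jump" idea for heavy tails [17]. Fix $t$ and a radius $R$. Remove from $\Gamma$ the entries joining the balls of radius $R$ around $0$ and $r$, and mark the resulting quantities with a prime. For large $r$ the matrix $\Gamma'$ is still positive.

Equation (5) and the first inequality of Eq. (9) do not require translation invariance. They give $|C'|\le K[(1+tM')e^{2tM'}]_{0r}$. Every $n$-step path from $0$ to $r$ has a step of length at least $|r|/n$, whose weight is at most $cn^\alpha F(r)$. This step cannot join the two balls. Therefore

$$
\frac{(M'^n)_{0r}}{F(r)}\le c^nn^\alpha\sum_{l<n}\ \sum_{|x|>R}(M^l)_{0x},
$$

which tends to zero as $R\to\infty$. The left side is also at most $c^n$, by Eq. (6). Dominated convergence gives $\lim_{R\to\infty}\limsup_{|r|\to\infty}|C'|/F(r)=0$.

Next let $\tilde A=S_0^i-\langle S_0^i\rangle_t$ and $\tilde B=S_r^j-\langle S_r^j\rangle_t$. Since $\|\mathcal L-\mathcal L'\|=O(F(r))$ at fixed $R$, Duhamel's formula gives

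$$
C-C'=\int_0^t\!ds\,\big\langle(\mathcal L-\mathcal L')\,(\tilde A\tilde B)(t-s)\big\rangle_s+O(F(r)^2).
$$

The generator $\mathcal L-\mathcal L'$ has finitely many terms, with coefficients $\Gamma(r)[1+o(1)]$. By Eq. (9), $(\tilde A\tilde B)(u)-\tilde A(u)\tilde B(u)\to0$ in norm as $|r|\to\infty$, and the two factors are quasi-local near $0$ and $r$. By Eq. (11), expectations of operators near $0$ and near $r$ factorize.

A bond with $x$ near $0$ and $y$ near $r$ thus contributes $\Gamma(r)$ times

$$
\mathrm{Re}\big[2\langle b_x^\dagger\tilde A\rangle\langle\tilde Bb_y\rangle-\langle b_x^\dagger\tilde A\rangle\langle b_y\tilde B\rangle-\langle b_x\tilde A\rangle\langle b_y^\dagger\tilde B\rangle\big]+o(1).
$$

Here the operators $\tilde A,\tilde B$ are evolved to $t-s$ and the state to $s$. The sums over $x$ and $y$ converge absolutely as $R\to\infty$, by Eq. (11), and give the integrand of Eq. (19). The convergence is uniform in $t$ because the functions $C^{ij}(r,\cdot)/\Gamma(r)$ are uniformly Lipschitz and obey Eq. (18). ∎

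Suppose that $\xi(0)\ne0$. By Eq. (20), $C^{zz}(r,t)$ first reaches a threshold $\delta\ll\Gamma(r)$ at

$$
t\simeq\frac{\delta\,(1+|r|)^\alpha}{2\bar n(0)|\xi(0)|^2\,\Gamma(0)} .
$$

This proves the front exponent of Ref. [1], with its prefactor, and shows that the power in Eq. (18) cannot be improved. At any fixed time with $\mathcal A^{zz}(t)\ne0$, the front lies at $|r|\simeq(\Gamma(0)|\mathcal A^{zz}(t)|/\delta)^{1/\alpha}$ as $\delta\to0$. For the exponential profile, Eq. (18) holds with every power of $r$.

The next two theorems describe the late stage. They hold for both profiles. More generally, they hold whenever Eq. (2) is satisfied and $\hat\Gamma$ has a unique minimum at $\pi$ of the form in Eq. (17).

**Theorem 2.** Let $\bar n(0)>0$. There is a constant $Z>0$ such that, as $t\to\infty$ and uniformly in $r$,

$$
\bar n(t)=\frac{Ze^{-\gamma t}}{(4\pi Dt)^{d/2}}[1+o(1)],\qquad\mathrm{Cov}_t(S_0^+,S_r^-)=\bar n(t)\big[(-1)^re^{-|r|^2/4Dt}+o(1)\big].\tag{21}
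$$

*Proof.* By Eqs. (3) and (8), $\partial_t\xi=-\frac12\hat\Gamma(0)\xi+O(e^{-3\gamma't/2})$. Hence

$$
|\xi(t)|\le Ke^{-\gamma_1t/2}\quad\text{for some }\gamma_1>\gamma .\tag{22}
$$

Let $N_k(t)=\sum_re^{ik\cdot r}m_t(b_0^\dagger,b_r)$. Equations (4) and (13) give $\partial_tN_k=-\hat\Gamma(k)N_k+J_k$, where $J_k(t)$ is continuous in $k$ and $|J_k(t)|\le Ke^{-2\gamma't}$. Take $\gamma'>3\gamma/4$. On the set where $\hat\Gamma(k)\le3\gamma/2$, the function $e^{\hat\Gamma(k)t}N_k(t)$ converges uniformly to the continuous function

$$
Z_k=N_k(0)+\int_0^\infty\!ds\,e^{\hat\Gamma(k)s}J_k(s).
$$

For all other $k$ we have $|N_k(t)|\le Ke^{-3\gamma t/2}$. Invert the Fourier transform and rescale $k-\pi$ by $\sqrt t$. Together with $\bar n=m_t(b_0^\dagger,b_0)+|\xi|^2$ and Eq. (22), this gives Eq. (21) with $Z=Z_\pi$, provided that $Z_\pi>0$. Appendix B proves this inequality. ∎

The positivity of $Z$ is the essential point. For independent bosons, a uniform coherent state would never populate $k=\pi$. For spins, the nonlinearity both feeds and drains this mode, and Theorem 2 shows that the balance is always positive. This contrasts with the logarithmic depletion found for a dark mode [12].

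**Theorem 3.** Let $d=1$ and $\bar n(0)>0$. As $t\to\infty$, uniformly in $r\ne0$,

$$
C^{zz}(r,t)=-\bar n(t)^2\big[e^{-r^2/2Dt}+o(1)\big].\tag{23}
$$

*Proof.* Fix $\alpha'\in(1,\alpha)$ and $0<\eta<\min(\frac12,\alpha'-1)$. Put $t_1=A\ln t$ and $u=t-t_1$, with a constant $A$ chosen below. Let $H_2$ be the restriction of $\sum_{x,y}\Gamma_{xy}b_x^\dagger b_y$ to two excitations, and define

$$
\psi(x_1,x_2)=\langle x_1,x_2|e^{-u(H_2-2\gamma)/2}|0,r\rangle,\qquad\psi(x,x)=0 .
$$

Norms of $\psi$ are taken over ordered pairs. Appendix C proves that, uniformly in $r\neq0$,

$$
\tfrac12\|\psi\|^2=\frac{1-e^{-r^2/2Du}}{4\pi Du}+o(u^{-1}),\qquad\langle\psi,(H_2-2\gamma)\psi\rangle\le Ku^{-2},\tag{24}
$$

$$
\sum_x\psi(x,x+a)^2\le Ku^{-3/2},\qquad\Big|\sum_x\psi(x,x+a)\Big|\le Ku^{-1/2}\big(|a|/\sqrt u\big)^\eta .\tag{25}
$$

Apply Duhamel's formula from $t_1$ to $t$. By Eqs. (7) and (8),

$$
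e^{2\gamma t}\langle n_0n_r\rangle_t=\frac{e^{2\gamma t_1}}4\sum\psi(x_1,x_2)\psi(y_1,y_2)\langle b_{x_1}^\dagger b_{x_2}^\dagger b_{y_1}b_{y_2}\rangle_{t_1}+O\big(t^Le^{-(3\gamma'-2\gamma)t_1}\big).\tag{26}
$$

Expand the four-point function in cumulants. Terms containing a factor $\xi(t_1)$ or its conjugate contribute $O(t^{2L}e^{-(\gamma_1+3\gamma'-4\gamma)t_1/2})$, by Eqs. (7), (8) and (22). Choose $\gamma'$ so that both of these exponentials decay, and then fix $A$ so that both errors are $o(1/t)$. Three kinds of terms remain in the sum.

*Normal pairings.* These give $\frac12\langle\psi,(N\otimes N)\psi\rangle$, where $N$ multiplies by $N_k(t_1)$ in Fourier space. Equation (13) implies $|N_{\pi+q}-N_\pi|\le Ke^{-\gamma't_1}|q|^\eta$. By Eq. (24) and Hölder's inequality, the normal pairings equal

$$
\tfrac12N_\pi(t_1)^2\|\psi\|^2+O\big(e^{-2\gamma't_1}u^{-1-\eta/2}\big).
$$

*Anomalous pairing.* This is $\frac14|\sum_am_{t_1}(b_0,b_a)\sum_x\psi(x,x+a)|^2$. By Eqs. (13) and (25), it is $O(e^{-2\gamma't_1}u^{-1-\eta})$.

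*Fourth cumulant.* Let $g_1\ge g_2\ge g_3$ be the gaps between the four points on the line. Call the four operators $o_1,\dots,o_4$, with $o_1,o_2$ separated by the smallest gap. Then

$$
\begin{aligned}
m(o_1,o_2,o_3,o_4)={}&m(o_1\circ o_2,o_3,o_4)-m(o_1,o_3)m(o_2,o_4)-m(o_1,o_4)m(o_2,o_3)\\
&-\langle o_1\rangle m(o_2,o_3,o_4)-\langle o_2\rangle m(o_1,o_3,o_4).
\end{aligned}
$$

Proposition 5 bounds each term by $Ke^{-2\gamma't_1}[(1+g_1)(1+g_2)]^{-\alpha'}$.

Fix $x_1,x_2$ and put $a=x_2-x_1$, so that $g_1\ge|a|/3$. For a given ordering, $y_1$ and $y_2$ are determined by two of the gaps, say $g$ and $g'$. These obey $(1+g)(1+g')\le(1+g_1)(1+g_2)$. Since $\alpha'-\eta>1$, the sum of the modulus of the cumulant over $y_1,y_2$ is at most $Ke^{-2\gamma't_1}(1+|a|)^{-\eta}$. The same holds with $x$ and $y$ exchanged.

Using $2|\psi(x_1,x_2)\psi(y_1,y_2)|\le\psi(x_1,x_2)^2+\psi(y_1,y_2)^2$, the contribution is at most

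$$
Ke^{-2\gamma't_1}\sum_a(1+|a|)^{-\eta}\sum_x\psi(x,x+a)^2\le Ke^{-2\gamma't_1}u^{-1-\eta/2}.
$$

The last step uses Eq. (25) for $|a|\le\sqrt u$ and Eq. (24) for $|a|>\sqrt u$.

After multiplication by $e^{2\gamma t_1}$, these three errors are $O(t^{2A(\gamma-\gamma')-1-\eta/2})$. The estimates hold for every $\gamma'<\gamma$, so with $A$ fixed we can make them $o(1/t)$. Finally, $e^{\gamma t_1}N_\pi(t_1)\to Z$. Equations (21), (24) and (26) give

$$
\langle n_0n_r\rangle_t=\bar n(t)^2\big[1-e^{-r^2/2Dt}+o(1)\big],
$$

which is Eq. (23). ∎

To leading order, Eqs. (21) and (23) say that $C^{zz}=-|\mathrm{Cov}_t(S_0^+,S_r^-)|^2$. This is Wick's rule for fermions, with the exchange hole of Refs. [9,10] and the hard-core mechanism of Ref. [18]. Here it is exact in the long-time limit, even though long-range losses let excitations hop over each other. The initial state enters only through $Z$, and the profile enters the scaling form only through $\gamma$ and $D$.

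These results change the picture of the closing front. The normalized correlations do not contract: their range grows as $\sqrt{Dt}$. A front defined by a fixed threshold $\delta$ closes only because the amplitude falls below $\delta$. By Eq. (23), the last time at which $\sup_{r\ne0}|C^{zz}|\ge\delta$ is

$$
T_\delta=\frac1{2\gamma}\Big[\ln\frac1\delta-\ln\ln\frac1\delta+\ln\frac{\gamma Z^2}{2\pi D}\Big]+o(1),\qquad\delta\to0 .\tag{27}
$$

At a fixed time $\tau$ before $T_\delta$, the front lies at $|r|\simeq2\sqrt{\gamma DT_\delta\tau}$. The opening exponent is therefore $1/\alpha$, while the closing exponent is $1/2$ for both profiles.

In Ref. [1], $C^{zz}$ is a transverse spin-wave covariance multiplied by $\sin^2\theta(t)$, where $\theta$ is the polar angle of the collective spin. Near the south pole, the covariance decays no more slowly than $e^{-\gamma t}$ and the prefactor decays at the rate $2\kappa$. The predicted rate is thus at least $2\kappa+\gamma$, whereas the exact rate is $2\gamma$. The difference arises because the surviving excitations are incoherent, as Eq. (22) shows, so their density fluctuations are not tied to the tilt of the collective spin.

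For the value $\chi=2$ used in Ref. [1], $\gamma\approx0.12\kappa$, and the two rates differ by a factor of about nine. Equation (23) is an asymptotic statement, and its Gaussian profile can be resolved only when $Dt\gg1$.

## V. Future directions

We have obtained the exact tail of the correlations generated by correlated losses, together with their late-time scaling form in a chain. The method combines a product Lyapunov operator with a hierarchy that is closed from above by an estimate, so no truncation is needed.

Several questions remain open. We have not evaluated $Z$ or $\mathcal A^{ij}(t)$ in closed form, and we do not exclude zeros of $\mathcal A^{ij}$ at positive times. For $d\ge2$, Eq. (18) bounds $C^{zz}$, but we have not derived its scaling form. There the hard core should become irrelevant at large distances, and we expect bunching in place of an exchange hole.

Our proofs use both $\alpha>d$ and $\gamma>0$. It would be interesting to connect Theorem 2 to the dark-mode regime [11,12] as $\gamma\to0$, and to include the coherent drive considered in Ref. [2].

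## Appendix A: Three-point bound at finite time

We prove $|m_t(P,Q,W)|\le Ke^{vt}\mathcal T(P,Q,W)$ for disjoint supports. The symbol $\lesssim$ hides a factor $Ke^{vt}$, and all operators are evolved for times at most $t$.

Write $I_y(A)=\|\delta_yA\|$ and $I_{yz}(A)=\|\delta_y\delta_zA\|$, so that $I_{yy}=I_y$. Equation (9) gives $I_y(P)\lesssim F(P,y)$. Equation (6) implies

$$
\sum_xF(P,x)\,\mathcal T(x,Q,W)\le c\,\mathcal T(P,Q,W).\tag{A1}
$$

*Second differences.* For $y\ne z$, repeat the proof of Eq. (9) with both rows and columns $y,z$ deleted. A term of $\mathcal L$ on the sites $z$ and $x\ne y$ commutes with $\delta_y$. A term on the sites $y$ and $z$ is bounded by $c|\Gamma_{yz}|(I_y+I_z)$. Therefore

$$
I_{yz}(t)\le I_{yz}(0)+c\int_0^t\!ds\sum_x\big[F(z-x)(I_{yz}+I_{yx})+F(y-x)(I_{yz}+I_{xz})\big].
$$

Equation (A1) and Gronwall's inequality give $I_{yz}(P)\lesssim\mathcal T(P,y,z)$.

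*A commutator.* Let $J_y=[Q(t),\delta_yW(t)]$, which vanishes at $t=0$. With $\mathcal C^{(y)}$ the dissipation function of $\mathcal L^{(y)}$,

$$
\partial_tJ_y=\mathcal L^{(y)}J_y-\mathcal C^{(y)}(Q,\delta_yW)+\mathcal C^{(y)}(\delta_yW,Q)+[\mathcal L_yQ,\delta_yW]+[Q,\delta_y\mathcal L_yW].
$$

The two terms with $\mathcal C^{(y)}$ are at most $c\sum_{x,x'}F(x-x')I_x(Q)I_{x'y}(W)\lesssim\mathcal T(Q,W,y)$. The next term is $\lesssim F(Q,y)F(W,y)$.

For the last term, write $E_y$ in Kraus form. Then $\delta_y\mathcal L_yW$ is a sum over $x$ of $\Gamma_{xy}$ times a bounded number of terms $o(\delta_xW)o'$ and $o(\delta_yW)o'$, where $o,o'$ are bounded operators on $\{x,y\}$. Its commutator with $Q$ is at most

$$
c\sum_xF(x-y)\Big\{\|J_x\|+\|J_y\|+[I_x(Q)+I_y(Q)][I_x(W)+I_y(W)]\Big\}.
$$

Equations (6) and (A1) and Gronwall's inequality yield

$$
\|J_y\|\lesssim\mathcal T(Q,W,y).\tag{A2}
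$$

*The cumulant.* Let a tilde denote subtraction of the mean at time $t$. Put $g(s)=\langle\tilde P\tilde Q\tilde W\rangle_s$, with each operator evolved separately to $t-s$. Then $g(t)=m_t(P,Q,W)$, and

$$
g'(s)=\Big\langle\mathcal C(P,Q)\tilde W+\tilde P\,\mathcal C(Q,W)+\sum_{x,y}\Gamma_{xy}[b_x^\dagger,P]\,\tilde Q\,[W,b_y]\Big\rangle_s .
$$

To compute $g(0)$, use the decomposition in Eq. (5) and put $P_{>z}=\sum_{y>z}P_y$. A triple product has zero mean unless its smallest index occurs at least twice. Hence

$$
g(0)=\sum_z\big\langle P_zQ_zW_z+P_zQ_zW_{>z}+P_zQ_{>z}W_z+P_{>z}Q_zW_z\big\rangle_0 .
$$

The sum of the first terms is $\lesssim\mathcal T(P,Q,W)$ by Eq. (6).

Every other term in $g(0)$ and $g'(s)$ has a coefficient bounded by $cF(x-y)$ and contains three operators. Two of them, $O_1$ and $O_2$, are differences or commutators of two of the monomials at $x$ and $y$. The third, $O_3$, has zero mean. If $O_1$ comes from $P$, then $\|O_1\|\lesssim F(P,x)$ and $I_z(O_1)\lesssim\mathcal T(P,x,z)$, and similarly for $O_2$. Also,

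$$
I_z(O_1O_2)\le2I_z(O_1)\|O_2\|+2\|O_1\|I_z(O_2).
$$

When $O_3$ stands on the outside, the term is a covariance of $O_1O_2$ with $O_3$. Equations (11) and (A1) bound the sum over $x,y$ by $\lesssim\mathcal T(P,Q,W)$.

When $O_3$ stands in the middle, moving it to the right adds at most $\|O_1\|\|[O_3,O_2]\|$. It suffices to show that this commutator is $\lesssim\mathcal T(Q,W,y)$. For $g'(s)$, it is at most $2\|J_y\|+cI_y(Q)I_y(W)$. For $g(0)$, telescope the identity $E_x(OO')-(E_xO)(E_xO')=E_x(\delta_xO\,\delta_xO')$ over $x<y$. This gives

$$
\|[Q_{>y},W_y]\|\le\|J_y\|+2\sum_xI_x(Q)I_{xy}(W).
$$

Both bounds are of the required size by Eqs. (A1) and (A2). ∎

## Appendix B: Positivity of the subradiant weight

Apply Eq. (5) to $B^\dagger$ and $B$, where $B=|\Lambda|^{-1/2}\sum_{r\in\Lambda}(-1)^rb_r$, and let $\Lambda$ increase to $\mathbb Z^d$ through cubes. The first term is nonnegative. In the second we use $\Gamma\ge\gamma$. With $Y_z(u)=\sum_r(-1)^r[b_r(u),b_z]$, which converges in norm by Eq. (12), we obtain

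$$
N_\pi(t)\ge\gamma\int_0^t\!ds\,\langle Y_0(t-s)^\dagger Y_0(t-s)\rangle_s .
$$

The linear part $U_ub_r$ of $b_r(u)$ commutes with $b_z$. Duhamel's formula therefore gives

$$
e^{\gamma u/2}Y_z(u)=\int_0^u\!ds\,e^{\gamma s/2}\sum_r(-1)^r[(\mathcal Rb_r)(s),b_z].
$$

By Eq. (12), the sum over $r$ has norm at most $Ke^{-3\gamma's/2}$. The left side thus converges in norm to an operator $Y_z$, which up to a sign is a translate of $Y:=Y_0$. Fatou's lemma gives

$$
Z_\pi\ge\gamma\int_0^\infty\!ds\,e^{\gamma s}\langle Y^\dagger Y\rangle_s .\tag{B1}
$$

We show that $Y\ne0$, and then that the integral cannot vanish.

*The operator $Y$ is nonzero.* Let $|\emptyset\rangle$ be the state with all spins down. For a combination $A$ of monomials with $|Y|=|X|+1$, the element $-\langle\emptyset|[A,b_z]|y_1,y_2\rangle$ equals the coefficient of $b_z^\dagger b_{y_1}b_{y_2}$ in $A$. The cubic part of $(\mathcal Rb_r)(s)$ is $U_s\mathcal Rb_r$.

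Let $\phi$ be the array of coefficients of $\sum_r(-1)^r\mathcal Rb_r=\sum_{r\ne x}(-1)^r\Gamma_{rx}n_rb_x$. It is bounded, and it is nonzero because $\Gamma$ is not diagonal. The elements $-\langle\emptyset|Y_z|y_1,y_2\rangle$ form the array $\Phi=\int_0^\infty ds\,e^{\gamma s/2}U_s\phi$, which converges by Eq. (7). Since $(\mathcal H-\gamma)\Phi=2\phi\ne0$, we have $Y\ne0$.

*The integral is nonzero.* Let $\mathcal J_zO=b_z^\dagger Ob_z$. Because $\Gamma\ge\gamma$, the generator $\mathcal L-\gamma\mathcal J_z$ is a Lindbladian plus $-\frac\gamma2\{n_z,\cdot\}$. It generates completely positive contractions, which differ from $e^{h\mathcal L}$ by at most $\gamma h$ in norm. Duhamel's formula then gives, for $O\ge0$,

$$
O(h)\ge\gamma\int_0^h\!ds\,e^{(h-s)\mathcal L}\mathcal J_zO(s)-\gamma^2h^2\|O\|.
$$

This inequality survives the thermodynamic limit. Divide by $h$ and let $h\to0$. It follows that if $\langle O\rangle_s=0$ for all $s\ge0$, then $\langle\mathcal J_zO\rangle_s=0$ for all $s\ge0$.

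Suppose that the integral in Eq. (B1) vanishes. By continuity and iteration, $\langle b_X^\dagger Y^\dagger Yb_X\rangle_0=0$ for every finite set $X$. Let $Y_\Lambda$ be the average of $Y$ over the initial state outside a box $\Lambda$, and let $\rho$ be the initial single-site density matrix. Use Kadison–Schwarz and sum over $X\subset\Lambda$ to get

$$
\mathrm{tr}\big[Y_\Lambda^\dagger Y_\Lambda\,(\rho+b\rho b^\dagger)^{\otimes\Lambda}\big]=0 .
$$

The matrix $\rho+b\rho b^\dagger$ has determinant at least $\bar n(0)^2>0$. Hence $Y_\Lambda=0$ for every $\Lambda$. Since $Y_\Lambda\to Y$ in norm, this contradicts $Y\ne0$. Therefore $Z_\pi>0$. ∎

## Appendix C: Two-excitation kernel

Let $e(q)=\hat\Gamma(\pi+q)-\gamma$, and define

$$
\psi_k(a)=(-1)^a\sum_xe^{-ik(x+a/2)}\psi(x,x+a),\qquad|k|\le\pi .
$$

Up to a phase, $\psi_k=e^{-uh_k/2}\varphi$. Here $\varphi$ is the indicator function of $\{r,-r\}$. The operator $h_k$ is the compression, to functions vanishing at $a=0$, of the Fourier multiplier

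$$
\varepsilon_k(q)=e(q+k/2)+e(q-k/2).
$$

Since $e(q)\ge c(1-\cos q)$, we have $\varepsilon_k(q)\ge c(k^2+q^2)$ for $|k|,|q|\le\pi$.

A function $g$ with $g(0)=0$ satisfies $|g(a)|^2\le2\|g\|\|\nabla g\|$ and $|g(a)|^2\le|a|\|\nabla g\|^2$. The first inequality and the spectral theorem show that $e^{-uh_k/4}$ has norm at most $Ku^{-1/4}e^{-cuk^2}$ from $\ell^2$ to $\ell^\infty$. By duality the same bound holds from $\ell^1$ to $\ell^2$. Consequently,

$$
\|\psi_k\|^2\le Ku^{-1/2}e^{-cuk^2},\qquad\langle\psi_k,h_k\psi_k\rangle\le Ku^{-3/2}e^{-cuk^2},
$$

$$
|\psi_k(a)|\le Ku^{-1/2}e^{-cuk^2}\min\big(1,|a|/\sqrt u\big)^{1/2}.
$$

Integrating over $k$ gives the inequality in Eq. (24) and the first part of Eq. (25). Setting $k=0$ gives the second part.

For the asymptotics in Eq. (24), it suffices to consider sequences with $u\to\infty$ and $|r|/\sqrt u\to\varrho\in[0,\infty]$. Put $k=k'/\sqrt u$ and, for $z>0$,

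$$
G(a)=\int_{-\pi}^\pi\frac{dq}{2\pi}\frac{e^{iqa}}{u\varepsilon_k(q)+z}.
$$

The Schur complement formula for the deleted site gives

$$
\tfrac12\langle\varphi,(uh_k+z)^{-1}\varphi\rangle=G(0)+G(2r)-2G(r)^2/G(0).
$$

By dominated convergence, $\sqrt u\,G(jr)\to e^{-j\omega\varrho}/(4D\omega)$ for $j=1,2$, and $\sqrt u\,G(0)\to1/(4D\omega)$. Here $\omega^2=(z+Dk'^2/2)/(2D)$, and the Riemann–Lebesgue lemma covers $\varrho=\infty$. Therefore

$$
\tfrac12\sqrt u\,\langle\varphi,(uh_k+z)^{-1}\varphi\rangle\to\frac{1-e^{-2\omega\varrho}}{4D\omega}=\int\frac{dq}{2\pi}\frac{1-\cos2q\varrho}{2Dq^2+Dk'^2/2+z},
$$

with the cosine omitted when $\varrho=\infty$.

Both sides are Stieltjes transforms of positive measures. The functions $(1+\lambda)/(z+\lambda)$ with $z>0$ span a dense subspace of $C[0,\infty]$, which contains $(1+\lambda)e^{-\lambda}$. We may therefore replace the resolvent by the exponential:

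$$
\tfrac12\sqrt u\,\|\psi_k\|^2\to(8\pi D)^{-1/2}e^{-Dk'^2/2}\big(1-e^{-\varrho^2/2D}\big).
$$

The Gaussian bound on $\|\psi_k\|^2$ justifies integration over $k'$, and this gives Eq. (24). ∎
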